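# Density of double disc packings and coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study *double* packings and *double* coverings of the plane by unit discs, in which every point is covered at most twice, respectively at least twice. Their optimal densities are unknown. We prove that a double packing has density less than $1.92$ and that a double covering has density at least $25\pi/36=2.1816\ldots$. This improves the bounds $1.954\ldots$ and $2.094\ldots$ obtained by G. Fejes Tóth in 1976. We do not determine the optimal densities: each bound closes about a third of the gap to the best known construction. Both proofs reduce the problem to an inequality for one triangle, and neither uses a computer.

## 1. Density of multiple packings and coverings

Let $X$ be a locally finite family of points of the plane, with repetitions allowed. The closed unit discs centred at these points form a *$k$-fold packing* if no point is interior to more than $k$ of them. They form a *$k$-fold covering* if every point belongs to at least $k$ of them. The *density* is the limit of
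$$\frac{\pi\,\#(X\cap[-n,n]^2)}{4n^2},$$
where we take the upper limit for packings and the lower limit for coverings. We write $\delta_k$ for the supremum of the densities of $k$-fold packings, and $\theta_k$ for the infimum of the densities of $k$-fold coverings.

### 1.1 Simple packings and coverings

For $k=1$ the hexagonal lattice solves both problems. The value $\delta_1=\pi/\sqrt{12}$ is due to Thue and L. Fejes Tóth, and $\theta_1=2\pi/\sqrt{27}$ to Kershner. The book [FFK] gives the history.

### 1.2 Double packings and coverings

Two superimposed hexagonal arrangements give $\delta_2\ge1.813\ldots$ and $\theta_2\le2.418\ldots$. No lattice does better [He59, Bl], but other arrangements do. Constructions of Heppes [He55] and Danzer [Da] reach the densities $1.854\ldots$ for packings and $2.347\ldots$ for coverings.

In the opposite direction, G. Fejes Tóth [FT] proved that
$$\delta_k\le\frac\pi6\cot\frac{\pi}{6k},\qquad \theta_k\ge\frac\pi3\csc\frac{\pi}{3k}.$$
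He attaches to each centre the region where it is one of the $k$ nearest centres, and compares this region with a regular $6k$-gon. For $k=2$ this gives
$$\delta_2\le1.954\ldots,\qquad\theta_2\ge2.094\ldots,$$
which, to our knowledge, have remained the best bounds.

## 2. Result, plan of the paper

**Theorem 1.**

(a) *Every double covering of the plane by unit discs has density at least $25\pi/36=2.1816\ldots$.*

(b) *Every double packing of unit discs in the plane has density less than $1.9199$.*

The comparison in [FT] treats the corners of the regions independently. However, the convex corners come in groups of three, one group for each triangle of centres whose circumcircle contains exactly one further centre. We use the fact that the three corners of a group belong to one triangle, and that the total area of these triangles is known.

Section 3 turns this into a local inequality for a *potential* attached to each triangle. Such reductions are classical for simple packings; see Heppes [He03] and Kennedy [Ke]. We choose the potential and verify the inequality for coverings in Section 4, and for packings in Section 5. Section 6 discusses what remains open.

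## 3. Proof strategy

Throughout, $t_+=\max(t,0)$, and "inside a circle" means strictly inside.

### 3.1 Periodic configurations

It is enough to treat sets $X$ of distinct points, periodic under a square lattice, with the following property.

> (P) Every circle with at most one point of $X$ inside has radius at most $3$ and passes through at most three points of $X$.

For a covering, keep the centres in $[-n-1,n+1]^2$ and repeat them with period $2n$. Scale the set by $1-\varepsilon$, and move each point, together with its translates, by less than $\varepsilon$. The result is a double covering, so a circle with at most one point inside has radius at most $1$.

For a packing, keep the centres in $[-n,n]^2$ and repeat them with period $2n+2$. As long as some open disc of radius $2$ contains at most one point, add its centre and the translates of this centre. Each new unit disc overlaps at most one other, so we still have a double packing. The process stops, because the density of a double packing is at most $2$. Now scale by $1+\varepsilon$ and perturb by less than $\varepsilon$ as before. The result is a double packing in which every open disc of radius $3$ contains two points.

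In both cases the period exceeds $6$ for large $n$. Four points on a circle of radius at most $3$ then belong to four different translation classes, so a generic perturbation gives (P). Letting $\varepsilon\to0$, and $n\to\infty$ along a suitable sequence, transfers a density bound to the original arrangement.

From now on, a period cell has area $A$ and contains $N$ points, so the density is $\pi N/A$. Points, pairs and triangles are counted up to the periods.

### 3.2 Circles through two centres

Let $a,b\in X$ be at distance $2m$. We parametrize the circles through $a$ and $b$ by the signed angle $\varphi\in(-\pi/2,\pi/2)$ between $ab$ and the radius at $a$. The circle with parameter $\varphi$ has radius
$$\rho=m/\cos\varphi .$$
Let $\nu$ be the number of points of $X$ inside it. For a function $f(m,\varphi)$ that is even in $\varphi$, and for $j=0,1$, put
$$I_j(f)=\sum_{\{a,b\}}\ \int_{\nu=j}f\,d\varphi .$$

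The next lemma expresses the decomposition of [FT] in this notation.

**Lemma 2.** *We have $I_0(1)=I_1(1)=\pi N$, $I_0(\rho^2)=A$ and $I_1(\rho^2)=2A$.*

*Proof.* Fix $a\in X$ and a unit vector $u$. The discs of centre $a+tu$ and radius $t$ increase with $t$. Let $t_j(u)$ be the time at which the $(j+1)$-th point enters. Except for finitely many $u$, this point $b$ is unique. The corresponding circle then passes through $a$ and $b$, has $\nu=j$ and has radius $t_j(u)$. Its parameter $\varphi$ is the angle between $ab$ and $u$.

As $a$ and $u$ vary, each circle counted in $I_j$ occurs twice, once from $a$ and once from $b$. Hence $2I_j(1)=2\pi N$.

The set $\{a+tu:0\le t\le t_j(u)\}$ consists of the points for which at most $j$ centres are strictly closer than $a$. Its area is $\frac12\int t_j(u)^2\,du$. Almost every point of the plane belongs to exactly $j+1$ such sets. Summing over $a$ gives $I_j(\rho^2)=(j+1)A$. ∎

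### 3.3 Potentials of triangles

Consider a triangle $T$ with area $\Delta$, circumradius $R$ and sides $2m_1\ge2m_2\ge2m_3$. Let $\varphi_i$ be $\pi/2$ minus the angle opposite to the side $2m_i$. Then
$$m_i=R\cos\varphi_i,\qquad \varphi_1\le\varphi_2\le\varphi_3,\qquad\varphi_1+\varphi_2+\varphi_3=\frac\pi2 .$$
Only $\varphi_1$ can be negative, and this happens exactly when $T$ is obtuse. The *potential* of $T$ associated with $f$ is
$$U(T)=\sum_{i=1}^3\int_0^{\varphi_i}f(m_i,t)\,dt .$$

Let $\mathcal T$ be the set of triangles with vertices in $X$ that have exactly one point of $X$ inside their circumcircle.

**Lemma 3.** *We have $I_0(f)+I_1(f)=\sum_{T\in\mathcal T}U(T)$. In particular, $\mathcal T$ consists of $4N$ triangles of total area $3A$.*

The number and the total area are known from the theory of higher-order Voronoi diagrams [Le, EGS]. We need the identity for a general $f$.

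*Proof.* Fix $\{a,b\}$. By (P), the set of parameters with $\nu\le1$ is a finite union of intervals, bounded away from $\pm\pi/2$. At an endpoint, $\nu$ jumps between $1$ and $2$. The endpoints therefore correspond bijectively to the triangles $abc\in\mathcal T$.

Measure $\varphi$ positively towards the side of $ab$ containing $c$. The point $c$ enters the disc as $\varphi$ increases, at $\varphi=\pi/2-\angle acb$. In this orientation we thus have the upper endpoint of an interval. Since $f$ is even, the contribution of this endpoint to the integral is
$$\int_0^{\pi/2-\angle acb}f(m,t)\,dt .$$
Summing over all pairs proves the identity.

For $f=1$ we get $U(T)=\pi/2$. For $f=\rho^2$ we get $U(T)=\sum m_i^2\tan\varphi_i=\Delta$. The last assertion now follows from Lemma 2. ∎

Suppose that $f\ge0$, and that for some constants $c,\mu$ every $T\in\mathcal T$ satisfies the *local inequality*
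$$U(T)\le c+\mu\Delta. \tag{1}$$
Lemma 3 then gives the *global inequality*
$$I_1(f)\le4cN+3\mu A. \tag{2}$$
It remains to choose $f$, $c$ and $\mu$.

## 4. Coverings: proof of Theorem 1(a)

### 4.1 Choice of the potential

In this section,
$$\lambda=\frac{18}{25},\qquad f=(\rho^2-\lambda)_+,\qquad\mu=\frac19,\qquad c=\frac35-\frac{\lambda\pi}4=0.0345\ldots$$
In a double covering, every triangle of $\mathcal T$ has $R\le1$. We show below that (1) holds for all triangles with $R\le1$. Lemma 2 and (2) then give
$$2A-\lambda\pi N\le I_1(f)\le\Big(\frac{12}5-\lambda\pi\Big)N+\frac A3 .$$
Hence $A\le\frac{36}{25}N$, which is Theorem 1(a).

### 4.2 The local inequality for non-obtuse triangles

For a fixed non-obtuse shape,
$$U(T)=\sum_i\int_0^{\varphi_i}\big(R^2\cos^2\varphi_i\sec^2t-\lambda\big)_+\,dt$$
is a convex function of $R^2$, while $\Delta$ is proportional to $R^2$. As (1) holds at $R=0$, we may assume $R=1$. Then $U(T)-\Delta/9=\sum F(\varphi_i)$, where
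$$F(\varphi)=\int_0^\varphi\big(\cos^2\varphi\sec^2t-\lambda\big)_+\,dt-\frac19\sin\varphi\cos\varphi .$$

Let $\varphi_*=\arccos\sqrt\lambda$, and note that $\varphi_*>\pi/6$. On $[0,\varphi_*]$ the function
$$F(\varphi)=\tfrac89\sin\varphi\cos\varphi-\lambda\varphi$$
is concave. On $[\varphi_*,\pi/2]$, the substitution $r=\cos\varphi\sec t$ gives
$$F(\varphi)=\int_{\sqrt\lambda}^1\frac{r^2-\lambda}{r}\cdot\frac{\cos\varphi}{\sqrt{r^2-\cos^2\varphi}}\,dr-\frac19\sin\varphi\cos\varphi .$$
The second derivative in $\varphi$ of $\cos\varphi/\sqrt{r^2-\cos^2\varphi}$ is
$$r^2\cos\varphi\,\big(2\sin^2\varphi+1-r^2\big)\big(r^2-\cos^2\varphi\big)^{-5/2}\ge0 .$$
So $F$ is convex on $[\varphi_*,\pi/2]$.

If all three $\varphi_i$ are at most $\varphi_*$, we replace them by $\pi/6$. If two of them exceed $\varphi_*$, we move them apart, keeping their sum, until the smaller equals $\varphi_*$. Once only one exceeds $\varphi_*$, we replace the other two by their mean. None of these operations decreases $\sum F(\varphi_i)$. It therefore suffices to prove that
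$$\Phi(s):=2F(s/2)+F(\pi/2-s)\le c\qquad(0\le s\le\pi/3).$$

Put
$$Q(m)=\int_0^{\pi/2}(\lambda-m^2\sec^2t)_+\,dt .$$
For $m^2\le\lambda$ we have $Q(m)=\lambda\arccos(m/\sqrt\lambda)-m\sqrt{\lambda-m^2}$, and otherwise $Q(m)=0$. Since $F(\varphi)=\frac89\sin\varphi\cos\varphi-\lambda\varphi+Q(\cos\varphi)$, we obtain
$$\Phi(s)=\frac89\sin s\,(1+\cos s)-\frac{\lambda\pi}2+Q(\sin s).$$
With $u=\cos s\in[\frac12,1]$, the derivative is
$$\Phi'(s)=\frac89(2u^2+u-1)-2u\sqrt{\big(u^2-\tfrac7{25}\big)_+}.$$
It is non-negative when $u^2\le7/25$. For larger $u$, it has the sign of
$$16(2u^2+u-1)^2-81u^2\Big(u^2-\frac7{25}\Big)=\Big(u-\frac45\Big)\Big(-17u^3+\frac{252}5u^2+15u-20\Big).$$
The cubic factor is increasing on $[\frac12,1]$ and positive at $\frac45$.

Thus $\Phi$ increases until $\cos s=4/5$, then decreases, then increases again. The two candidates for its maximum are
$$\Phi\big(\arccos\tfrac45\big)=\frac35-\frac{\lambda\pi}4=c,\qquad\Phi(\pi/3)=\frac2{\sqrt3}-\frac{\lambda\pi}2=0.0237\ldots<c .$$
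This proves (1) for non-obtuse triangles.

### 4.3 The local inequality for obtuse triangles

Let $T$ be obtuse. We may assume $R^2>\lambda$, since otherwise $U(T)=0$. Write $\alpha(x)=\arccos\min(x,1)$. Integrating over the level sets of $f$ gives
$$U(T)=\int_\lambda^{R^2}\psi(r)\,d(r^2),\qquad\psi(r)=\frac\pi2+\alpha\Big(\frac{m_1}r\Big)-\alpha\Big(\frac{m_2}r\Big)-\alpha\Big(\frac{m_3}r\Big). \tag{3}$$

Put $r_0=\sqrt{m_2^2+m_3^2}$, so that $r_0<m_1\le R\le1$. We claim that $\psi\le0$ on $[r_0,R]$. On this interval, the angle
$$\beta=\arcsin(m_2/r)+\arcsin(m_3/r)$$
is at most $\pi/2$, and $\psi=\beta-\arcsin\min(m_1/r,1)$. Moreover,
$$r\sin\beta=m_2\sqrt{1-m_3^2/r^2}+m_3\sqrt{1-m_2^2/r^2}$$
increases with $r$ and equals $m_1$ at $r=R$. The claim follows.

If $r_0^2\le\lambda$, then $U(T)\le0$ and we are done. Otherwise, let $T'$ be the right triangle with legs $2m_2$ and $2m_3$. Its circumradius is $r_0$, and formula (3) also applies to it, with the same function $\psi$ on $r\le r_0$. Hence $U(T)\le U(T')$.

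Let $T''$ be $T'$ scaled to circumradius $1$. The potential of a right triangle of fixed shape is convex in $R^2$ and vanishes at $R^2=\lambda$. Therefore
$$U(T)\le\frac{r_0^2-\lambda}{1-\lambda}\,U(T'')\le r_0^4\,U(T'')\le r_0^3\,U(T''),$$
where the middle inequality follows from
$$(1-\lambda)r_0^4-r_0^2+\lambda=(1-r_0^2)\big(\lambda-(1-\lambda)r_0^2\big)\ge0 .$$
On the other hand,
$$\Delta(T)=\frac{2m_1m_2m_3}R\ge r_0\,\Delta(T')=r_0^3\,\Delta(T'').$$
Applying Section 4.2 to $T''$, we get $U(T)-\Delta(T)/9\le r_0^3c\le c$. This completes the proof of Theorem 1(a). ∎

## 5. Packings: proof of Theorem 1(b)

### 5.1 Choice of the potential

In this section,
$$\lambda=\frac76,\qquad\mu=0.067,\qquad c=0.0159,$$
$$f(m,\varphi)=\begin{cases}(\lambda-\sec^2\varphi)_+&\text{if }m\ge1,\\(\lambda-\rho^2)_+&\text{if }m<1\le\rho,\\0&\text{if }\rho<1.\end{cases}$$

In a double packing, no open unit disc contains three centres. A circle through two centres with a third one inside thus has $\rho\ge1$, and on such circles $f\ge\lambda-\rho^2$.

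For the same reason, every $T\in\mathcal T$ has $R\ge1$, and $m_1\ge1$ if $T$ is obtuse. By (P), it also has $R\le3$. We show below that these three conditions imply (1). Lemma 2 and (2) then give
$$\lambda\pi N-2A\le I_1(f)\le4cN+3\mu A .$$
Consequently
$$\frac{\pi N}A\le\frac{2.201\,\pi}{7\pi/6-0.0636}=1.91988\ldots,$$
which is Theorem 1(b).

### 5.2 Contribution of one side

Write $W_i=\int_0^{\varphi_i}f(m_i,t)\,dt$, so that $U(T)=W_1+W_2+W_3$. We bound $W_i$ in two ways.

**A bound in terms of the angle.** For $t\ge0$, let
$$G(t)=\int_0^t(\lambda-\sec^2u)_+\,du .$$
This function is concave and non-decreasing. It equals $\lambda t-\tan t$ up to $t_0=\arctan(1/\sqrt6)=0.3875\ldots$, and from there on it is constant, equal to
$$G_0=G(t_0)<0.04395 .$$

Put $\tau_i=\arccos\min(m_i,1)$ and $\sigma_i=\varphi_i-\tau_i$. If $\varphi_i\ge0$, then $\sigma_i\ge0$ because $R\ge1$, and
$$W_i\le G(\sigma_i). \tag{4}$$
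Indeed, this is an equality when $m_i\ge1$. When $m_i<1$, the integrand vanishes for $t<\tau_i$, and for $t\ge\tau_i$ we have $\rho=\cos\tau_i/\cos t\ge\sec(t-\tau_i)$.

If $\varphi_1<0$, then $m_1\ge1$, so $\sigma_1=\varphi_1$ and $W_1=-G(|\sigma_1|)$.

**A bound in terms of the length.** For $0\le z\le1$, let
$$\Gamma(z)=\int_1^{\sqrt\lambda}\frac{\lambda-r^2}r\sqrt{\frac z{r^2-z}}\,dr ,$$
and put $\Gamma(z)=\Gamma(1)=G_0$ for $z\ge1$. Integrating $f$ over all of $[0,\pi/2)$ shows that
$$W_3\le\Gamma(m_3^2). \tag{5}$$

The function $\Gamma$ is non-decreasing. It is convex on $[\lambda/4,1]$, because $\sqrt{z/(r^2-z)}$ is convex for $r^2/4\le z<r^2$. For $z\le1$ it has the closed form
$$\Gamma(z)=\lambda\Big(\arcsin\sqrt z-\arcsin\sqrt{z/\lambda}\Big)-\sqrt z\,\big(\sqrt{\lambda-z}-\sqrt{1-z}\big),$$
which gives
$$\Gamma(0.5)<0.00628,\qquad\Gamma(0.72)<0.00973. \tag{6}$$

### 5.3 The local inequality for very obtuse triangles

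Suppose that $\varphi_1<-\pi/6$. Since $\pi/6>t_0$, we have $W_1=-G_0$. As $W_2\le G_0$, it follows that $U(T)\le\Gamma(m_3^2)$.

If $m_3^2\le0.72$, this is less than $c$ by (6). Otherwise
$$\Delta=\frac{2m_1m_2m_3}R\ge\frac23m_3^2>0.48,$$
so $c+\mu\Delta>0.048>G_0\ge U(T)$. In both cases (1) holds.

### 5.4 The local inequality for the other triangles

Now suppose that $\varphi_1\ge-\pi/6$. We always have $\varphi_1\le\pi/6$, so
$$\Delta=2m_2m_3\cos\varphi_1\ge\sqrt3\,m_3^2 .$$
With $z=\Delta/\sqrt3$, inequality (5) gives $W_3\le\Gamma(z)$.

Let $\sigma=(\sigma_1+\sigma_2)_+$. We claim that
$$W_1+W_2\le2G(\sigma/2),\qquad\Delta\ge2\sin\sigma. \tag{7}$$

If $\varphi_1\ge0$, the first inequality follows from (4) and concavity. If $\varphi_1<0$, concavity and monotonicity give
$$W_1+W_2\le G(\sigma_2)-G(|\sigma_1|)\le G(\sigma)\le2G(\sigma/2).$$

For the second inequality we may assume $\sigma>0$. The smallest angle of $T$ is $\gamma=\varphi_1+\varphi_2\le\pi/3$, and $\sigma=\gamma-\tau_1-\tau_2$. Hence
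$$\Delta=2m_1m_2\sin\gamma\ge2\cos\tau_1\cos\tau_2\sin\gamma\ge2\cos(\tau_1+\tau_2)\sin\gamma\ge2\sin\sigma .$$
This proves (7). It remains to show that
$$2G(\sigma/2)+\Gamma(z)\le0.0159+0.067\,\Delta. \tag{8}$$

**Large area: $z\ge0.72$.** The left side of (8) is at most $2G_0+\Gamma(z)$. This bound is convex on $[0.72,1]$ and constant for $z\ge1$, so we only need to check two values.

| $z$ | $2G_0+\Gamma(z)$ | $0.0159+0.067\sqrt3\,z$ |
|---|---|---|
| $0.72$ | $<0.0977$ | $>0.0994$ |
| $1$ | $<0.13185$ | $>0.13194$ |

**Small area: $z\le0.72$.** Here $\sin\sigma<0.625$, so $\sigma/2<t_0$. We therefore have
$$2G(\sigma/2)=\frac76\sigma-2\tan\frac\sigma2\le\frac\sigma6-\frac{\sigma^3}{12},\qquad\Delta\ge2\sigma-\frac{\sigma^3}3 .$$
For $0\le b<1/12$, put $p=\frac16-2b$ and $q=\frac1{12}-\frac b3$. Then
$$2G(\sigma/2)-b\Delta\le p\sigma-q\sigma^3\le M(b):=\frac{2p}3\sqrt{\frac p{3q}} .$$
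We use the two values
$$M(0.067)<0.0093,\qquad M(0.0579)<0.0175 .$$

If $z\le0.5$, then (6) gives
$$2G(\sigma/2)+\Gamma(z)\le0.067\,\Delta+0.0093+0.0063,$$
which implies (8).

If $0.5\le z\le0.72$, then $\Gamma(z)\le0.0091\,\Delta-0.0016$. This holds at both endpoints by (6), and between them by convexity. Hence
$$2G(\sigma/2)+\Gamma(z)\le(0.0579+0.0091)\,\Delta+0.0175-0.0016,$$
which is (8). This completes the proof of Theorem 1(b). ∎

## 6. Remaining gaps

Together with the constructions of Heppes and Danzer, Theorem 1 gives
$$1.854\ldots\le\delta_2<1.92,\qquad2.1816\ldots\le\theta_2\le2.347\ldots$$
The exact values remain open.

Our argument discards information in two places. First, passing from Lemma 3 to (2) drops the term $I_0(f)$, which comes from the edges of the ordinary Voronoi diagram. Second, the potential of a triangle of $\mathcal T$ ignores the position of the point inside its circumcircle. A potential depending on all four points could use both pieces of information, at the cost of a local inequality in five variables instead of three.

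## References

[Bl] W. J. Blundon, Multiple covering of the plane by circles, *Mathematika* 4 (1957).

[Da] L. Danzer, Drei Beispiele zu Lagerungsproblemen, *Arch. Math.* 11 (1960).

[EGS] H. Edelsbrunner, A. Garber and M. Saghafian, On spheres with $k$ points inside, *Symposium on Computational Geometry* (2025).

[FT] G. Fejes Tóth, Multiple packing and covering of the plane with circles, *Acta Math. Acad. Sci. Hungar.* 27 (1976).

[FFK] L. Fejes Tóth, G. Fejes Tóth and W. Kuperberg, *Lagerungen: Arrangements in the Plane, on the Sphere, and in Space*, Springer, 2023.

[He55] A. Heppes, Über mehrfache Kreislagerungen, *Elem. Math.* 10 (1955).

[He59] A. Heppes, Mehrfache gitterförmige Kreislagerungen in der Ebene, *Acta Math. Acad. Sci. Hungar.* 10 (1959).

[He03] A. Heppes, Some densest two-size disc packings in the plane, *Discrete Comput. Geom.* 30 (2003).

[Ke] T. Kennedy, A densest compact planar packing with two sizes of discs, preprint (2004).

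[Le] D. T. Lee, On $k$-nearest neighbor Voronoi diagrams in the plane, *IEEE Trans. Comput.* 31 (1982).
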